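\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the number of large monochromatic books}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a red/blue edge coloring of $K_N$, call a monochromatic $K_k$ \emph{$c$-rich} if it is the spine of a monochromatic book with at least $cN$ pages. Let $m(c,k)$ be the asymptotic minimum, over all colorings, of the proportion of $k$-sets that span a $c$-rich clique. By the work of Conlon, Fox and Wigderson, $m(c,k)>0$ for $c<2^{-k}$, whereas $m(c,k)=0$ for $c>2^{-k}$.

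We show that $m(c,2)=1/2$ for all $0<c\le1/21$. In fact, if $N\ge21b+14$, then at most $\lfloor N^2/4\rfloor$ edges lie in at most $b$ monochromatic triangles. This extends the theorem of Erd\H{o}s, Rousseau and Schelp, of Pyber, and of Keevash and Sudakov from $b=0$ to $b$ linear in $N$. The constant $1/21$ cannot be raised above $\frac{3-\sqrt3}{12}\approx0.1057$.

We also determine, for every $k$, the rate at which $m(c,k)$ vanishes at the critical point. As $\eps\to0$, we have $m(\frac14-\eps,2)=(4+o(1))\eps$, and $m(2^{-k}-\eps,k)=\Theta_k(\eps^2)$ for every $k\ge3$.
\end{abstract}

\section{Introduction}

The book $B_n^{(k)}$ is obtained from a clique $K_k$, its \emph{spine}, by adding $n$ vertices, its \emph{pages}, each joined to the whole spine. Throughout, a \emph{coloring} is a red/blue coloring of the edges of a complete graph. The Ramsey number $r(B_n^{(k)})$ is the least $N$ for which every coloring of $K_N$ has a monochromatic $B_n^{(k)}$.

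Rousseau and Sheehan \cite{rs} proved that $r(B_n^{(2)})\le4n+2$, with equality when $4n+1$ is a prime power. Larger spines were first studied by Erd\H{o}s, Faudree, Rousseau and Schelp \cite{efrs} and by Thomason \cite{tho82}. Conlon \cite{con} proved that $r(B_n^{(k)})=2^kn+o(n)$ for every fixed $k$. Thus every coloring of $K_N$ has at least one monochromatic book with $(2^{-k}-o(1))N$ pages.

Conlon, Fox and Wigderson \cite{cfw} went on to count the spines of large books. For a monochromatic clique $X$, let $\ext(X)$ be the number of vertices joined to all of $X$ in the color of $X$. A coloring of $K_N$ is \emph{$\theta$-quasirandom} if the number of blue edges between any two disjoint sets $U,W$ differs from $|U||W|/2$ by at most $\theta N^2$.

\begin{theorem}[Conlon, Fox and Wigderson {\cite[Theorem 1.4]{cfw}}]\label{cfw}
For $k\ge2$ and $0<\theta<1/2$ there is $c_1>0$ such that, for large $N$, every coloring of $K_N$ that is not $\theta$-quasirandom has at least $c_1N^k$ monochromatic copies $X$ of $K_k$ with $\ext(X)\ge(2^{-k}+c_1)N$.
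\end{theorem}

Call a monochromatic clique $X$ \emph{$c$-rich} if $\ext(X)\ge cN$, and set
\[
m(c,k)=\liminf_{N\to\infty}\ \min\ \frac{\#\{\text{$c$-rich copies of }K_k\}}{\binom Nk},
\]
where the minimum is over all colorings of $K_N$. In a quasirandom coloring, almost every monochromatic $K_k$ has about $2^{-k}N$ extensions. Hence Theorem \ref{cfw} gives $m(c,k)>0$ for $c<2^{-k}$, and a random coloring gives $m(c,k)=0$ for $c>2^{-k}$.

For $k=2$, the version in which a single page is required is classical. Erd\H{o}s \cite{erd} reported that he, Rousseau and Schelp had proved the following statement for large $N$. For large $N$ it also follows from a theorem of Pyber \cite{pyb}. See Liu, Pikhurko and Sharifzadeh \cite{lps} for other graphs and more colors.

\begin{theorem}[Keevash and Sudakov \cite{ks}]\label{ks}
For $N\ge7$, every coloring of $K_N$ has at most $\lfloor N^2/4\rfloor$ edges that lie in no monochromatic triangle.
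\end{theorem}

Equality holds when the red graph is a balanced complete bipartite graph, so $m(c,2)\le1/2$ for every $c>0$. Theorem \ref{ks} gives no lower bound on $m(c,2)$, however, and we are not aware of any pair with $k\ge2$ and $0<c<2^{-k}$ for which $m(c,k)$ was known. To the best of our knowledge, the problem of estimating this quantity goes back to Conlon, Fox and Wigderson \cite{cfw}. The normalization and the following formulation of its two extreme cases are ours.

\begin{problem}\label{prob}
(i) Is $m(c,2)=1/2$ for all sufficiently small $c>0$?

(ii) How does $m(c,k)$ behave as $c$ increases to $2^{-k}$?
\end{problem}

In this paper we answer both questions. The first has a positive answer in an exact form.

\begin{theorem}\label{exact}
Let $b\ge0$ be an integer and let $N\ge(2+\sqrt2)(6b+4)$. Then every coloring of $K_N$ has at most $\lfloor N^2/4\rfloor$ edges that lie in at most $b$ monochromatic triangles. In particular,
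\[
m(c,2)=1/2\qquad\text{for all }0<c\le1/21.
\]
\end{theorem}

The bipartite coloring does not remain optimal all the way to $c=1/4$.

\begin{theorem}\label{fail}
For $0<c\le1/4$, we have $m(c,2)\le1-6c+12c^2$. In particular, $m(c,2)<1/2$ whenever $c>\frac{3-\sqrt3}{12}$.
\end{theorem}

For the second question, the answer depends only on whether $k=2$ or $k\ge3$.

\begin{theorem}\label{crit}
As $\eps\to0^+$, we have $m(\frac14-\eps,2)=(4+o(1))\eps$, and for every fixed $k\ge3$,
\[
m(2^{-k}-\eps,k)=\Theta_k(\eps^2).
\]
\end{theorem}

{\em Remark 1.} The hypothesis of Theorem \ref{exact} holds when $N\ge21b+14$. By Theorem \ref{fail}, the coefficient $21$ cannot be lowered below $6+2\sqrt3\approx9.46$.

\medskip\noindent
{\bf Notation:} We write $e(G)$ for the number of edges of a graph $G$. For real $t$, let $t_+=\max\{t,0\}$ and $t_-=\max\{-t,0\}$. For functions on $V$, $V^2,\dots$, where $V$ is a finite set, the symbols $\E$, $\Pr$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ refer to the uniform probability measure. Implied constants may depend on $k$.

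\medskip
Section \ref{pre} contains the tools that we need. Theorem \ref{exact} is proved in Section \ref{pf-1}, and the lower bounds of Theorem \ref{crit} in Section \ref{pf-2}. The constructions are in Section \ref{pf-3}, and Section \ref{clu} lists what remains open.

\section{Preliminaries}\label{pre}

We will use the following theorem on books above the Tur\'an threshold. It is due to Edwards (unpublished) and, independently, to Khad\v{z}iivanov and Nikiforov; see also \cite{bn}.

\begin{lemma}[Edwards; Khad\v{z}iivanov and Nikiforov \cite{kn}]\label{edw}
Every graph with $n$ vertices and more than $n^2/4$ edges has an edge that lies in at least $n/6$ triangles.
\end{lemma}

For Theorem \ref{crit} we encode colorings by signs, as is usual in the study of Ramsey multiplicity \cite{tho89,jst}. A kernel $K\colon V^2\to\mathbb R$ acts on functions by $Kg(x)=\E_yK(x,y)g(y)$. Kernels are composed accordingly, and $\tr K=\E_xK(x,x)$. Given a coloring on a set $V$ of $N$ vertices, let $A(x,y)=1$ if $xy$ is red or $x=y$, and $A(x,y)=-1$ if $xy$ is blue. \emph{The symbol $A^\ell$ denotes an operator power, and all other powers are pointwise.}

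Let $\lambda\le1$ be the operator norm of $A$, and put
\[
d=A\one,\qquad T=A^2,\qquad \xi(x,y)=T(x,y)+A(x,y)\big(d(x)+d(y)\big).
\]
With $s=A(x,y)$, we have
\begin{equation}\label{xi}
1+\xi(x,y)=\E_z\big(1+sA(x,z)\big)\big(1+sA(y,z)\big),
\end{equation}
which equals $4\ext(xy)/N+O(1/N)$ when $x\ne y$. We also have
\begin{equation}\label{basic}
\|d\|_2\le\lambda,\qquad \|T(x,\cdot)\|_2\le\lambda\ \text{ for every }x,\qquad \lambda^2\le\|T\|_2 .
\end{equation}
By the theorem of Chung, Graham and Wilson \cite{cgw}, $\lambda\to0$ along any sequence of $o(1)$-quasirandom colorings with $N\to\infty$. Finally, expanding the square gives, for every $j\ge1$,
\begin{equation}\label{mom}
\E_{y_1,\dots,y_j}\Big(\E_z\prod_{i=1}^jA(y_i,z)\Big)^2=\E\,T^j .
\end{equation}
In particular, all moments of $T$ are non-negative.

The next lemma will show that $T$ cannot be close to a kernel of the form $A(x,y)(h(x)+h(y))$. Its first part is a variant of Sidel'nikov's inequality \cite{sid}, and its role is that of the absolute bound for equiangular lines \cite{ls}. For a kernel $K$, put
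\[
\nu(K)=\Big(\E_x\big(\E_yK(x,y)^2\big)^2\Big)^{1/4}.
\]
This is a norm, and $\|K\|_2\le\nu(K)\le\|K\|_4$.

\begin{lemma}\label{kurt}
(1) $3\nu(T)^8\le\|T\|_4^4\big(\nu(T)^4+2\tr A^8\big)$.

(2) If $h\colon V\to\mathbb R$ and $|u(x,y)|=|h(x)+h(y)|$ for all $x,y$, then $\|u\|_4^4\le2\nu(u)^4$ and $\|h\|_4\le\frac32\|u\|_4$.
\end{lemma}
{\bf Proof.} (1) On $V^4$, consider $S=\E_z\prod_{i=1}^4A(y_i,z)$ and
\[
W=T(y_1,y_2)T(y_3,y_4)+T(y_1,y_3)T(y_2,y_4)+T(y_1,y_4)T(y_2,y_3).
\]
By (\ref{mom}), $\|S\|_2^2=\|T\|_4^4$. Since $A^4(z,z)=\E_yT(z,y)^2$, we have $\langle S,W\rangle=3\E_z(A^4(z,z))^2=3\nu(T)^4$. Moreover,
\[
\|W\|_2^2=3\|T\|_2^4+6\tr A^8\le3\nu(T)^4+6\tr A^8 .
\]
The claim follows from the Cauchy--Schwarz inequality.

(2) Let $\mu=\E h$, $g=h-\mu$, $v=\E g^2$ and $\phi=g+2\mu$. Then $\E_yu(x,y)^2=\phi(x)^2+v$ and $\E\phi^2\ge v$, so $\nu(u)^4\ge\E\phi^4+3v^2$. On the other hand,
\[
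\|u\|_4^4=16\mu^4+48\mu^2v+16\mu\,\E g^3+2\,\E g^4+6v^2=2\,\E\phi^4+6v^2-16\mu^4 .
\]
This gives the first inequality. For the second, average $h(x)+h(y)$ over one or both variables to get $\|h+\mu\|_4\le\|u\|_4$ and $2|\mu|\le\|u\|_4$.
\hfill$\Box$

\section{Proof of Theorem \ref{exact}}\label{pf-1}

Call a spanning subgraph $L$ of a colored $K_n$ \emph{$b$-light} if each edge of $L$ lies in at most $b$ monochromatic triangles of $K_n$. This property survives the deletion of a vertex. As in \cite{ks}, we examine a triangle formed by such edges. The following lemma says that a $b$-light graph of large minimum degree has only monochromatic triangles.

\begin{lemma}\label{structure}
If a $b$-light graph $L$ contains a triangle that is not monochromatic, then $L$ has a vertex of degree at most $6b+4$.
\end{lemma}
{\bf Proof.} By symmetry, let $xyz$ be a triangle of $L$ with $xy,xz$ red and $yz$ blue. A red neighbor of $x$ other than $y,z$ is red to $y$, or red to $z$, or blue to both. In each case it forms a monochromatic triangle with an edge of $xyz$. Hence $x$ has at most $3b+2$ red neighbors. Let $W$ be the blue neighborhood of $x$. Then at most $3b+3$ vertices lie outside $W$.

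Suppose that $L$ has minimum degree at least $6b+5$. Let $Y$ be the set of $L$-neighbors of $x$ in $W$, so that $|Y|\ge3b+3$. Let $Z$ be the set of vertices of $W$ with at most $2b+1$ red neighbors in $W$.

Fix $v\in Y$. As $xv$ is a blue edge of $L$, the vertex $v$ has at most $b$ blue neighbors in $W$. So there are at least
\[
(6b+5)-(3b+3)-b=2b+2
\]
vertices $w\in W$ for which $vw$ is a red edge of $L$. Each such $w$ belongs to $Z$. Indeed, its red neighbors in $W$ are $v$, at most $b$ red neighbors of $v$, and at most $b$ blue neighbors of $v$.

Let $t$ be the least number of red neighbors in $Z$ of a vertex of $Y$. We have shown that $t\ge2b+2$. A vertex attaining $t$ has at most $b$ blue neighbors in $Z$, so $|Z|\le t+b+1$. Counting the red pairs in $Y\times Z$, we get
\[
(3b+3)t\le(2b+1)|Z|\le(2b+1)(t+b+1).
\]
Thus $(b+2)t\le(2b+1)(b+1)$, contrary to $t\ge2b+2$.
\hfill$\Box$

\medskip\noindent
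{\bf Proof of Theorem \ref{exact}.} Put $\Delta=6b+4$ and $g(n)=\Delta n-\binom{\Delta+1}2$. The concave function $g(n)-n^2/4$ is non-negative at $n=\Delta$ and at $n=2\Delta$, and hence between them. We show by induction on $n\ge\Delta$ that every $b$-light graph $L$ on $n$ vertices satisfies
\begin{equation}\label{ind}
e(L)\le\max\{n^2/4,\ g(n)\}.
\end{equation}
This holds for $n=\Delta$, because $g(\Delta)=\binom\Delta2$.

Let $n>\Delta$, and assume that $e(L)>n^2/4$. By Lemma \ref{edw}, some edge lies in at least $n/6>b$ triangles of $L$, and one of these is not monochromatic. Deleting the vertex given by Lemma \ref{structure}, we obtain
\[
e(L)\le\max\{(n-1)^2/4,\ g(n-1)\}+\Delta .
\]
If the maximum is $g(n-1)$, then $e(L)\le g(n)$. Otherwise $n-1>2\Delta$, and then $(n-1)^2/4+\Delta\le n^2/4$. This proves (\ref{ind}).

For $N\ge(2+\sqrt2)\Delta$ we have $g(N)\le\Delta N-\Delta^2/2\le N^2/4$, which gives the first assertion. Since $6(2+\sqrt2)<21$, it applies with $b=\lfloor cN\rfloor$ when $c\le1/21$ and $N$ is large. So $m(c,2)\ge1/2$, and the bipartite coloring gives equality.
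\hfill$\Box$

\section{Proof of the lower bounds in Theorem \ref{crit}}\label{pf-2}

We first prepare for the case $k\ge3$. For $X=(x_1,\dots,x_k)\in V^k$ and $s\in\{1,-1\}$, let
\[
w_s(X)=\prod_{i<j}\big(1+sA(x_i,x_j)\big),\qquad \eta_s(X)=\E_z\prod_{i=1}^k\big(1+sA(x_i,z)\big)-1,
\]
and let $F=\frac12(w_1\eta_1+w_{-1}\eta_{-1})$. If the $x_i$ are distinct, then $w_s(X)=0$ unless $X$ is a clique of color $s$. In that case
\begin{equation}\label{eta}
\eta_s(X)=2^k\ext(X)/N-1+O(1/N).
\end{equation}
Let $f(x,y)=\E_{x_3,\dots,x_k}F(x,y,x_3,\dots,x_k)$, and define
\[
\sigma=\|T\|_4+\|d\|_4,\qquad \gamma=\sigma^2+(\E\,T^3)^{1/2}+\|Ad\|_2+\|A^3\|_2 .
\]
Note that $\sigma>0$, since $T(x,x)=1$. One should think of $\sigma$ as the size of the first-order terms of $f$, and of $\gamma$ as the size of the rest.

\begin{lemma}\label{expand}
Let $k\ge3$. There is a function $h\colon V\to\mathbb R$ such that the following hold.

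(1) $f(x,y)=T(x,y)+A(x,y)(h(x)+h(y))+\Psi(x,y)$, where $\|\Psi\|_2=O(\gamma)$.

(2) $\|h\|_4=O(\sigma)$, $\ \sigma=O(\|h\|_4+\|T\|_4)$, and $\|h-d\|_\infty=O(\lambda)$.

(3) $f=(1+\xi)^{k-2}\xi+O(\lambda)$ at every point.
\end{lemma}
{\bf Proof.} Write $x_0=z$ and multiply out $F$. We obtain one term for each graph on $\{0,1,\dots,k\}$ that has an even number of edges and in which $0$ is not isolated. The parity condition determines whether the edge $12$ is present. Therefore
\[
f(x,y)=\sum_G\big(A(x,y)\big)^{e(G)}t_G(x,y),\qquad t_G(x_1,x_2)=\E_{x_0,x_3,\dots,x_k}\prod_{ij\in E(G)}A(x_i,x_j),
\]
where $G$ runs over the graphs on $\{0,\dots,k\}$ in which $12$ is not an edge and $0$ is not isolated.

Call $1$ and $2$ the roots. Suppose that $G$ has an edge between two non-roots. Fixing all other variables leaves an expression $\langle g_1,Ag_2\rangle$ with $|g_1|,|g_2|\le1$, so $|t_G|\le\lambda$. By (\ref{xi}), the remaining terms add up to $(1+\xi)^{k-2}\xi$. This proves (3).

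A \emph{piece} of $G$ is a component of $G-\{1,2\}$ together with its edges to the roots; isolated vertices of $G$ are ignored. The function $t_G$ is the product of the corresponding functions of the pieces, each of which is at most $1$ in absolute value.

Suppose that a piece has a non-root of degree $j\ge3$. Average over this vertex first, and apply (\ref{mom}) and Cauchy--Schwarz, as in \cite{lov}. The function of the piece then has $L^2$ norm at most $(\E\,T^j)^{1/2}\le\gamma$.

Every other piece is a path or a cycle. If it has $\ell$ edges, then up to exchanging $x$ and $y$ its function is one of
\[
\langle\one,A^\ell\one\rangle,\ \ A^\ell\one(x)\quad(\ell\ge1);\qquad A^\ell(x,y)\quad(\ell\ge2);\qquad A^\ell(x,x),\ \ \tr A^\ell\quad(\ell\ge3).
\]
Call the piece \emph{basic} if $\ell$ takes its least allowed value. With $a(x)=A^3(x,x)=\E_yA(x,y)T(x,y)$, the basic functions are $\E d$, $d(x)$, $T(x,y)$, $a(x)$ and $\E a$. Each has $L^4$ norm at most $\sigma$. For larger $\ell$, the bound $\lambda\le1$ gives
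\begin{gather*}
|\langle\one,A^\ell\one\rangle|\le\|d\|_2^2,\qquad\|A^\ell\one\|_2\le\|Ad\|_2,\qquad\|A^\ell\|_2\le\|A^3\|_2,\\
|A^\ell(x,x)|\le A^4(x,x)=\E_yT(x,y)^2,\qquad|\tr A^\ell|\le\|T\|_2^2 .
\end{gather*}
So every non-basic piece has $L^2$ norm at most $\gamma$. By H\"older's inequality, so does a product of two basic pieces. Hence $\|t_G\|_2\le\gamma$ unless $G$ consists of a single basic piece.

That piece must contain the vertex $0$. The function $T(x,y)$ arises exactly once, and every other basic piece has an odd number of edges. Thus (1) holds with
\[
h=d+\frac{k-2}2\,\E d+(k-2)a+\frac12\binom{k-2}2\E a .
\]
We have $\|a\|_4\le\|T\|_4$, and $\|a\|_\infty,|\E d|\le\lambda$ by (\ref{basic}). Also, $g=d+\frac{k-2}2\E d$ satisfies $\E g=\frac k2\E d$, so $\|d\|_4\le2\|g\|_4$. These facts give (2).
\hfill$\Box$

\medskip
The main step is the following inequality. It says that the mean of $F$ can be substantially negative only if $F$ also has a substantial positive part.

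\begin{lemma}\label{key}
For every $k\ge3$ there are $\lambda_0,C>0$ such that every coloring with $\lambda\le\lambda_0$ satisfies $|\E F|\le C(\E F_+)^{1/2}$.
\end{lemma}

\noindent{\em Proof sketch.} Suppose that $\E F_+$ is much smaller than $\gamma^2$. By Lemma \ref{expand}, $T$ is then essentially bounded above by $u=-A(x,y)(h(x)+h(y))$. Since the odd moments of $T$ are non-negative, this one-sided bound forces $T$ to be close to $u$ in $L^4$. By Lemma \ref{kurt}, that is possible only if both are negligible. It then follows that each of the four terms defining $\gamma$ is much smaller than $\gamma$, which is absurd.

\medskip\noindent
{\bf Proof of Lemma \ref{key}.} Let $\delta=\E F_+$. By convexity, $\E f_+\le\delta$. By Lemma \ref{expand},
\[
|\E F|=|\E f|\le\|d\|_2^2+2|\langle h,d\rangle|+\|\Psi\|_2=O(\gamma).
\]
So it suffices to show that $\gamma^2=O(\delta)$ whenever $\lambda$ is small enough. If this fails, there is a sequence of colorings with $\lambda\to0$ and $\delta=o(\gamma^2)$. All asymptotic notation below refers to this sequence. Put
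\[
u(x,y)=-A(x,y)\big(h(x)+h(y)\big),\qquad D=T-u=f-\Psi .
\]
The kernel $D$ is symmetric, $\|D\|_\infty=O(1)$, and $\|u\|_4=O(\sigma)$.

\medskip\noindent
{\em Step 1: large values of $D$ are rare.} Fix $\tau>0$. By Lemma \ref{expand} (3), $\xi\ge\tau$ implies $f\ge\tau/2$ once $\lambda$ is small. Hence $\Pr(\xi\ge\tau)=o(\gamma^2)$ for every fixed $\tau>0$.

Let $x$ satisfy $|d(x)|>\tau$. For at least half of all $y$, the sign of $d(x)$ equals $A(x,y)$. By (\ref{basic}), all but an $o(1)$ proportion of the $y$ satisfy $|d(y)|+|T(x,y)|\le\tau/2$, uniformly in $x$. So $\xi(x,y)\ge\tau/2$ for at least a third of all $y$. Therefore $\Pr(|d|>\tau)=o(\gamma^2)$.

If $T(x,y)>\tau$, then $\xi(x,y)\ge\tau/2$ or $\max\{|d(x)|,|d(y)|\}>\tau/4$. Hence $\Pr(T>\tau)=o(\gamma^2)$, and so $\E\,T_+^5\le\tau\sigma^4+o(\gamma^2)$. As $\tau$ is arbitrary, $\E\,T_+^5=o(\gamma^2)$. Since $\E\,T^5\ge0$, we get $\E|T|^5=o(\gamma^2)$, and thus $\Pr(|T|>\tau)=o(\gamma^2)$.

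Using $\|h-d\|_\infty=o(1)$, we conclude that $\Pr(|D|>\tau)=o(\gamma^2)$ for every fixed $\tau>0$. Consequently, for either sign and any fixed $j\ge1$,
\begin{equation}\label{up}
\E D_\pm^{\,j}=O(\gamma^2)\quad\text{implies}\quad\E D_\pm^{\,j+1}=o(\gamma^2).
\end{equation}
Now $D_+\le f_++|\Psi|$ and $\|f_+\|_2^2=O(\delta)$. Together with (\ref{up}), this gives
\begin{equation}\label{plus}
\|D_+\|_2=O(\gamma),\qquad\E D_+^3=o(\gamma^2).
\end{equation}

\noindent
{\em Step 2: the functions $Ah$ and $Ad$.} Let $\psi(x)=\E_y|D(x,y)|$. We have $|D|=2D_+-D$ and $D\one=Ad+hd+Ah$, so
\[
\|\psi\|_2\le O(\gamma)+\|Ah\|_2 .
\]
Let $g\in\{h,d\}$. By the symmetry of $D$, we have $|\langle g,Dg\rangle|\le\langle g^2,\psi\rangle\le\|g\|_4^2\|\psi\|_2$. Hence
\[
\|Ag\|_2^2=\langle g,Tg\rangle=-2\langle gh,Ag\rangle+\langle g,Dg\rangle\le O(\sigma^2)\big(\|Ag\|_2+\|Ah\|_2+\gamma\big).
\]
Apply this first with $g=h$ and then with $g=d$, recalling that $\sigma^2\le\gamma$. We obtain
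\begin{equation}\label{Ah}
\|Ah\|_2+\|Ad\|_2=O(\sigma\gamma^{1/2})=O(\gamma),\qquad\E|D|\le\|\psi\|_2=O(\gamma).
\end{equation}

\noindent
{\em Step 3: the third moment.} Since $A$ takes the values $\pm1$, (\ref{Ah}) gives
\[
\E u^3=-2\langle h^3,d\rangle-6\langle h^2,Ah\rangle=O(\sigma^2\gamma).
\]
We have $T^3-u^3=D(3u^2+3uD+D^2)$ pointwise, and the bracket lies between $D^2/4$ and $5(u^2+D^2)$. Therefore
\[
T^3+\tfrac14D_-^3\le u^3+5u^2D_++5D_+^3 .
\]
Taking expectations and using (\ref{plus}), we get
\begin{equation}\label{third}
\E\,T^3+\tfrac14\E D_-^3\le O(\sigma^2\gamma)+o(\gamma^2).
\end{equation}
Both terms on the left are non-negative, so $\E D_-^3=O(\gamma^2)$. By (\ref{up}) and (\ref{plus}),
\begin{equation}\label{four}
\|D\|_4=o(\gamma^{1/2}).
\end{equation}

\noindent
{\em Step 4: $\sigma^2=o(\gamma)$.} Otherwise, pass to a subsequence on which $\gamma=O(\sigma^2)$. Then $\|D\|_4=o(\sigma)$ by (\ref{four}). By Lemma \ref{expand} (2) and Lemma \ref{kurt} (2),
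\[
\sigma=O(\|u\|_4+\|D\|_4)=O(\nu(u))+o(\sigma),
\]
so $\sigma=O(\nu(u))$. Since $T=u+D$, it follows that
\[
\nu(T)=(1+o(1))\nu(u),\qquad\|T\|_4^4\le(2+o(1))\nu(u)^4 .
\]
Also $\tr A^8\le\lambda^2\|A^3\|_2^2\le\lambda^2\gamma^2=o(\nu(u)^4)$. Lemma \ref{kurt} (1) now gives $3\le2+o(1)$, a contradiction.

\medskip\noindent
{\em Step 5: conclusion.} By Step 4, (\ref{plus}), (\ref{Ah}) and (\ref{third}),
\[
\sigma^2=o(\gamma),\qquad\|Ad\|_2=o(\gamma),\qquad\E\,T^3=o(\gamma^2),\qquad\E|D|^3=o(\gamma^2).
\]
Only $\|A^3\|_2$ remains. Let $H$ be the operator of multiplication by $h$. As operators, $u=-HA-AH$, so
\[
A^3=AT=AD-AHA-TH .
\]
We have $\|TH\|_2\le\|T\|_4\|h\|_4=O(\sigma^2)$ and $\|AHA\|_2^2=\E\,h(x)h(y)T(x,y)^2=O(\sigma^4)$. By Cauchy--Schwarz,
\[
\|D\|_2^2\le\big(\E|D|\cdot\E|D|^3\big)^{1/2}=o(\gamma^{3/2}),
\]
while $\lambda\le\sigma^{1/2}\le\gamma^{1/4}$ by (\ref{basic}). Hence $\|AD\|_2\le\lambda\|D\|_2=o(\gamma)$, and so $\|A^3\|_2=o(\gamma)$.

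Thus all four terms in the definition of $\gamma$ are $o(\gamma)$. This is impossible, since $\gamma>0$.
\hfill$\Box$

\medskip\noindent
{\bf Proof of the lower bound for $k\ge3$.} Suppose that the bound fails. Then there are $\eps\to0$ and colorings of $K_N$, with $N\ge\eps^{-3}$, that have only $o(\eps^2)N^k$ copies of $K_k$ that are $(2^{-k}-\eps)$-rich. By Theorem \ref{cfw}, these colorings are $o(1)$-quasirandom. So $\lambda\to0$, and $\E w_s=1+O(\lambda)$ for both values of $s$.

Call $X\in V^k$ exceptional if it has a repeated entry or spans a rich clique. The exceptional tuples have measure $o(\eps^2)$, and $F=O(1)$ on them. On all other tuples, (\ref{eta}) gives $F\le-\frac\eps2(w_1+w_{-1})$. Hence
\[
\E F_+=o(\eps^2)\qquad\text{and}\qquad\E F\le-(1-o(1))\eps,
\]
which contradicts Lemma \ref{key}.
\hfill$\Box$

\medskip\noindent
{\bf Proof of the lower bound for $k=2$.} Fix $\eps>0$ and let $N$ be large. Let $\Omega\subseteq V^2$ consist of the diagonal and of the pairs that form a $(\frac14-\eps)$-rich edge, and let $\omega$ be its measure. Outside $\Omega$ we have $\xi\le-4\eps+O(1/N)<0$, and $\xi\le3$ everywhere. Goodman's formula \cite{goo} takes the form $\E\xi=3\|d\|_2^2$, which is immediate from the definition of $\xi$. Hence $\|d\|_2^2\le\omega$.

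Let $W=\{x:|d(x)|>\omega^{1/4}\}$. By Markov's inequality, $W\times W$ has measure at most $\|d\|_2^4/\omega\le\|d\|_2^2$. By (\ref{xi}), $\xi(x,y)\le1+2\min\{|d(x)|,|d(y)|\}$, which is at most $1+2\omega^{1/4}$ outside $W\times W$. Therefore
\[
3\|d\|_2^2=\E\xi\le-4\eps(1-\omega)+\omega(1+2\omega^{1/4})+3\|d\|_2^2+O(1/N).
\]
Letting $N\to\infty$, we see that $m=m(\frac14-\eps,2)$ satisfies $4\eps(1-m)\le m(1+2m^{1/4})$. Thus $m\ge(4-o(1))\eps$ as $\eps\to0$.
\hfill$\Box$

\section{Proofs of Theorem \ref{fail} and the upper bounds in Theorem \ref{crit}}\label{pf-3}

\noindent
{\bf Proof of Theorem \ref{fail}.} Let $b=\lceil cN\rceil-1$. Take three disjoint red cliques of order $b$, and color all edges between them blue. Let the other $N-3b$ vertices form a blue clique $U$, joined in red to the three cliques.

A red edge leaving $U$ lies in $b-1$ red triangles. A blue edge between two of the red cliques lies in $b$ blue triangles. So at least $3b(N-3b)+3b^2=(6c-12c^2+o(1))\binom N2$ edges are not $c$-rich.
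\hfill$\Box$

\medskip\noindent
{\bf Proof of the upper bound for $k=2$.} Let $q$ be the largest prime with $q\equiv1\pmod4$ and $q<1/(4\eps)$. By the prime number theorem for arithmetic progressions, $1/q=(4+o(1))\eps$. In the Paley coloring of $K_q$, every edge lies in exactly $(q-5)/4$ monochromatic triangles.

Blow up this coloring into $q$ parts of almost equal size. Color the inside of each part so that every vertex is red to asymptotically half of its part. An edge between two parts then lies in
\[
\Big(\frac{q-5}4+\frac12+\frac12\Big)\frac Nq+o(N)=\Big(\frac14-\frac1{4q}\Big)N+o(N)
\]
monochromatic triangles. So for large $N$ it is not $(\frac14-\eps)$-rich, and $m(\frac14-\eps,2)\le1/q$.
\hfill$\Box$

\medskip\noindent
{\bf Proof of the upper bound for $k\ge3$.} We use colorings defined by a quadratic form, of the kind that Thomason \cite{tho89} introduced for the Ramsey multiplicity of cliques. Let $\eps$ be small, and choose $t$ so that $\rho=2^{-t}$ satisfies $2^{k+2}\eps\le\rho<2^{k+3}\eps$. It suffices to find, for all large $N$, a coloring in which all but $O(\rho^2)N^k$ monochromatic copies $X$ of $K_k$ satisfy
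\begin{equation}\label{goal}
\ext(X)\le2^{-k}(1-\rho/2)N+o(N).
\end{equation}

On $U=\mathbb F_2^{2t}$, let
\[
Q(v)=v_1^2+v_1v_2+v_2^2+v_3v_4+\dots+v_{2t-1}v_{2t},\qquad\chi=(-1)^Q .
\]
Then $\E\chi=-\rho$, and $\chi(x+y)=\chi(x)\chi(y)(-1)^{\beta(x,y)}$ for a non-degenerate bilinear form $\beta$. Put $A(x,y)=\chi(x+y)$. For $S\subseteq U$, let $\kappa(S)$ be the product of $A$ over all pairs in $S$. If $y$ is the sum of the elements of $S$, then
\[
\prod_{x\in S}A(x,z)=\chi(z)^{|S|}(-1)^{\beta(y,z)}\prod_{x\in S}\chi(x).
\]
We have $\chi(z)(-1)^{\beta(y,z)}=\chi(y+z)\chi(y)$. When $|S|$ is odd, we also have $\chi(y)\prod_{x\in S}\chi(x)=\kappa(S)$, because both sides equal the product of $(-1)^\beta$ over all pairs in $S$. Consequently,
\begin{equation}\label{gauss}
\E_z\prod_{x\in S}A(x,z)=\begin{cases}-\rho\,\kappa(S)&\text{if $|S|$ is odd,}\\0&\text{if $|S|$ is even and }y\ne0.\end{cases}
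\end{equation}

The \emph{blow-up} of a set $U'\subseteq U$ has $N$ vertices, split into almost equal parts labeled by $U'$. An edge whose ends have labels $x,y$ (possibly equal) is red exactly when $A(x,y)=1$. If $|U'|\ge|U|/2$, then only $O(\rho^2)N^k$ of the $k$-tuples have linearly dependent labels, and we may disregard them.

\medskip\noindent
{\em Case 1: $k=3$.} Take the blow-up of $U'=\{z:A(0,z)=-1\}$, a set of density $(1+\rho)/2$. Consider a triangle of color $s$ with independent labels $x_1,x_2,x_3$. Apply (\ref{gauss}) to the non-empty subsets of $\{0,x_1,x_2,x_3\}$. Only singletons and triples contribute, and we get
\[
\E_z\big(1-A(0,z)\big)\prod_{i=1}^3\big(1+sA(x_i,z)\big)=1-\rho\big((-1+3s)+(-3s+1)\big)=1 .
\]
So the triangle has $\frac N{8(1+\rho)}+o(N)$ extensions, and (\ref{goal}) holds.

\medskip\noindent
{\em Case 2: $k\ge4$.} Take the blow-up of $U$, and recolor each blue edge red, independently, with probability
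\[
p=(2^{k-2}-1)\rho/k .
\]
By the Chernoff bound and a union bound, with high probability the red and the blue common neighborhood of every $k$-set have sizes within $o(N)$ of their expectations. By Markov's inequality, with probability at least $1/2$ only $O(\rho^2)N^k$ of the $k$-sets contain two or more recolored edges. Fix an outcome with both properties. Let $X$ be a monochromatic $K_k$ with independent labels $x_1,\dots,x_k$ and at most one recolored edge. Let $\Sigma$ be the sum of $\kappa(S)$ over the subsets $S$ of $\{x_1,\dots,x_k\}$ of odd size.

Suppose that $X$ is red. Then $\Sigma=2^{k-1}$ if it has no recolored edge, and $\Sigma=2^{k-1}-2\cdot2^{k-3}=2^{k-2}$ if it has one. By (\ref{gauss}), up to $o(1)$ the ratio $2^k\ext(X)/N$ equals
\[
\E_z\prod_{j=1}^k\big(1+p+(1-p)A(x_j,z)\big)=1+kp-\rho\Sigma+O(\rho^2)\le1-\rho+O(\rho^2).
\]

Suppose that $X$ is blue. Then none of its edges was recolored, so
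\[
\Sigma=\sum_{j\text{ odd}}\binom kj(-1)^{\binom j2}=\operatorname{Im}(1+\mathrm i)^k\le2^{k-2}-2 .
\]
The last inequality holds because $\Sigma=0$ for $k=4$, and $2^{k/2}\le2^{k-2}-2$ for $k\ge5$. Up to $o(1)$, the ratio $2^k\ext(X)/N$ now equals
\[
(1-p)^k\,\E_z\prod_{j=1}^k\big(1-A(x_j,z)\big)=(1-p)^k(1+\rho\Sigma)\le1-\rho+O(\rho^2).
\]

So (\ref{goal}) holds in both colors when $\rho$ is small. Together with Section \ref{pf-2}, this proves Theorem \ref{crit}.
\hfill$\Box$

\section{Concluding remarks}\label{clu}

Theorems \ref{exact} and \ref{crit} describe $m(c,2)$ at both ends of the interval $(0,1/4)$, but we have not determined it in between. Let $c_0$ be the supremum of all $c$ with $m(c,2)=1/2$. Theorems \ref{exact} and \ref{fail} give
\[
0.0488\approx\frac{2-\sqrt2}{12}\le c_0\le\frac{3-\sqrt3}{12}\approx0.1057,
\]
and we do not know the value of $c_0$. We also do not know whether the Paley blow-ups of Section \ref{pf-3} are exactly optimal, that is, whether $m(c,2)\to1/q$ as $c$ increases to $\frac14-\frac1{4q}$.

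For $k\ge3$, Theorem \ref{crit} gives the order of magnitude of $m(2^{-k}-\eps,k)$ but not the constant. Our colorings exist only when $\rho$ is a power of $2$, so it is not clear that $m(2^{-k}-\eps,k)/\eps^2$ has a limit. The value of $m(c,k)$ for small $c$ also remains open for $k\ge3$.

\begin{thebibliography}{99}

\bibitem{bn} B. Bollob\'as and V. Nikiforov, Books in graphs, {\em European J. Combin.} 26 (2005), 259--270.

\bibitem{cgw} F. R. K. Chung, R. L. Graham and R. M. Wilson, Quasi-random graphs, {\em Combinatorica} 9 (1989), 345--362.

\bibitem{con} D. Conlon, The Ramsey number of books, {\em Adv. Combin.} (2019), Paper No. 3.

\bibitem{cfw} D. Conlon, J. Fox and Y. Wigderson, Ramsey numbers of books and quasirandomness, {\em Combinatorica} 42 (2022), 309--363.

\bibitem{erd} P. Erd\H{o}s, Some recent problems and results in graph theory, {\em Discrete Math.} 164 (1997), 81--85.

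\bibitem{efrs} P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp, The size Ramsey number, {\em Period. Math. Hungar.} 9 (1978), 145--161.

\bibitem{goo} A. W. Goodman, On sets of acquaintances and strangers at any party, {\em Amer. Math. Monthly} 66 (1959), 778--783.

\bibitem{jst} C. Jagger, P. \v{S}\v{t}ov\'{\i}\v{c}ek and A. Thomason, Multiplicities of subgraphs, {\em Combinatorica} 16 (1996), 123--141.

\bibitem{ks} P. Keevash and B. Sudakov, On the number of edges not covered by monochromatic copies of a fixed graph, {\em J. Combin. Theory Ser. B} 90 (2004), 41--53.

\bibitem{kn} N. Khad\v{z}iivanov and V. Nikiforov, Solution of a problem of P. Erd\H{o}s about the maximum number of triangles with a common edge in a graph, {\em C. R. Acad. Bulgare Sci.} 32 (1979), 1315--1318.

\bibitem{ls} P. W. H. Lemmens and J. J. Seidel, Equiangular lines, {\em J. Algebra} 24 (1973), 494--512.

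\bibitem{lps} H. Liu, O. Pikhurko and M. Sharifzadeh, Edges not in any monochromatic copy of a fixed graph, {\em J. Combin. Theory Ser. B} 135 (2019), 16--43.

\bibitem{lov} L. Lov\'asz, Subgraph densities in signed graphons and the local Simonovits--Sidorenko conjecture, {\em Electron. J. Combin.} 18 (2011), Paper 127.

\bibitem{pyb} L. Pyber, Clique covering of graphs, {\em Combinatorica} 6 (1986), 393--398.

\bibitem{rs} C. C. Rousseau and J. Sheehan, On Ramsey numbers for books, {\em J. Graph Theory} 2 (1978), 77--87.

\bibitem{sid} V. M. Sidel'nikov, New bounds for densest packing of spheres in $n$-dimensional Euclidean space, {\em Math. USSR Sb.} 24 (1974), 147--157.

\bibitem{tho82} A. Thomason, On finite Ramsey numbers, {\em European J. Combin.} 3 (1982), 263--273.

\bibitem{tho89} A. Thomason, A disproof of a conjecture of Erd\H{o}s in Ramsey theory, {\em J. London Math. Soc.} 39 (1989), 246--255.

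\end{thebibliography}
\end{document}
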